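\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\rd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}.}

\begin{document}
\title{Illposedness for degenerate dispersive equations:\\ Forced analyticity and generic nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeong and Oh proved that quasilinear degenerate Schr\"odinger- and KdV-type equations exhibit either norm inflation or nonexistence near a critically degenerate solution. They also constructed smooth data with infinitely many degeneracies for which no regular solution exists. We show that a single zero forces every regular solution to be real analytic on the adjacent interval. This holds at a simple zero in the Schr\"odinger case, and at a cubic zero or a simple zero of positive slope in the KdV case. We obtain nonexistence for explicit data, such as $x$ times a cutoff, and for generic smooth periodic data that have a zero. For the Hunter--Smothers and $K(m,2)$ equations, nonexistence holds in $C^s$ for every $s>1$, hence in $H^\sigma$ for every $\sigma>\frac32$.
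\end{abstract}

\section{Introduction}
\subsection{Quasilinear degenerate dispersive equations}
This paper is concerned with the question of which initial data admit a local solution, for two families of equations whose dispersion vanishes with the unknown. The first is
\begin{equation}\label{DS}
i\rd_t\phi+|\phi|^2\phi_{xx}+\alpha_1\phi|\phi_x|^2+\beta_1\bar\phi\phi_x^2+\mu_1|\phi|^2\phi=0,
\end{equation}
where $\phi$ is complex-valued, $\alpha_1,\beta_1\in\bbR$ and $\mu_1\in\mathbb C$. It contains the Hunter--Smothers equation \cite{HS} ($\alpha_1=\beta_1=1$, $\mu_1=0$) and the Hamiltonian equation studied in \cite{HGM} ($\alpha_1=0$, $\beta_1=1$). The second is
\begin{equation}\label{KdV}
\rd_tu+uu_{xxx}+\alpha_1u_xu_{xx}+\frac{\mu_1}m(u^m)_x=0,
\end{equation}
where $u$, $\alpha_1$, $\mu_1$ are real and $m\ge2$ is an integer. For $\alpha_1=3$ it contains the $K(m,2)$ equation of Rosenau--Hyman \cite{RH} and, through $u=2h_x$, the inviscid surface growth model $h_t+(h_x^2)_{xx}=0$.

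For data bounded away from zero there are wellposedness results; see, e.g., \cite{AW}. For data with zeros, Jeong and Oh \cite{JO} proved illposedness by following wave packets into the degeneracy. Here we identify a necessary condition for a solution to exist, namely analyticity, and show that nonexistence is typical.

\subsection{Main results}
Let $I$ be a compact interval or $\bbT=\bbR/\mathbb Z$, and let $s>1$. A \emph{$C^s$ solution} on $[0,T]\times I$ is a continuous function, bounded in the H\"older space $C^s(I)$ uniformly in $t$, which satisfies
\begin{align}
&i\phi_t+(|\phi|^2\phi_x)_x+(\alpha_1-1)\phi|\phi_x|^2+(\beta_1-1)\bar\phi\phi_x^2+\mu_1|\phi|^2\phi=0,\quad\text{respectively}\label{DSw}\\
&u_t+\tfrac12(u^2)_{xxx}+\tfrac{\alpha_1-3}2(u_x^2)_x+\tfrac{\mu_1}m(u^m)_x=0,\label{KdVw}
\end{align}
in the sense of distributions in the interior. No boundary condition is imposed. By interpolation, such a solution is continuous in $t$ with values in $C^{s'}$ for $s'<s$. All conditions on $s$ below are open, so we assume that $s$ is not an integer. We write $\phi_0,u_0$ for the initial data, and fix a real function $\chi_0\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$.

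\subsubsection{Results for Schr\"odinger-type equations}
Let
\[
\sigma_c=1-\tfrac{\alpha_1}2-\beta_1,\qquad s_*=\max\{1,\sigma_c-\tfrac12\}.
\]
The exponent $\sigma_c$ comes from \cite{JO}. In both examples above, $s_*=1$.

\begin{theorem}[Analyticity next to a simple zero]\label{thm:A}
Let $s>s_*$ and let $\phi$ be a $C^s$ solution of \eqref{DS} on $[0,T]\times[a,b]$. Assume that $\phi_0(a)=0$, $\phi_0'(a)\ne0$ and $\phi_0\neq0$ on $(a,b)$. Then $\phi(t,\cdot)$ is real analytic on $(a,b)$ for $0<t<T$. If $\phi_0$ is real-valued, then $\phi_0$ is also real analytic on $(a,b)$.
\end{theorem}

Call a function on $\bbT$ \emph{solvable} if it is the initial value of a $C^s$ solution of \eqref{DS} on $[0,T]\times\bbT$ for some $s>s_*$ and $T>0$. By Theorem~\ref{thm:A}, the datum $\eps x\chi_0(x)$ is not solvable for any $\eps\ne0$. The next result treats complex data. We denote by $C^\infty_J$ the Fr\'echet space of smooth functions supported in a nondegenerate compact interval $J$.

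\begin{theorem}[Generic nonexistence]\label{thm:B}
Let $f_0\in C^2(\bbT)$.
\begin{enumerate}
\item Suppose that $J$ lies in a component of $\{f_0\neq0\}$ which has a simple zero of $f_0$ as an endpoint. Then $\{g\in C_J^\infty: f_0+g\text{ is solvable}\}$ is meagre in $C^\infty_J$.
\item Suppose that $f_0$ has a zero, of any finite or infinite order. Then every neighborhood of $0$ in $C^\infty(\bbT)$ contains a function $g$ such that $f_0+g$ is not solvable.
\item The solvable data are meagre in the complete metric space $\{\phi_0\in C^\infty(\bbT):\phi_0\text{ has a zero}\}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the work of Jeong--Oh]
We quote \cite{JO} from its arXiv version. Put $s_c=\max\{2,\lfloor\sigma_c-\frac12\rfloor+1\}>s_*$. Theorem~1.1 there assumes a $C^{s_c+1,1}$ background solution with a simple zero, and gives either nonexistence on a prescribed time interval or norm inflation in $C^{s_c}$. Theorem~\ref{thm:B} shows that nonexistence can always be achieved, on all time intervals at once. It needs no background solution and allows every order of vanishing, an extension anticipated in \cite{JO}.

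Theorem~1.2 of \cite{JO} gives nonexistence in $C^{s_c+2}$, which is $C^4$ in the examples. We reach $C^s$ for all $s>s_*$, hence $H^\sigma$ for all $\sigma>\max\{\frac32,\sigma_c\}$. When $\sigma_c\geq\frac32$, this is the whole range of illposedness predicted in \cite{JO}. We do not prove that $s_*$ is optimal.
\end{remark}

\begin{remark}[Comparison with wellposedness results]
Harrop-Griffiths and Marzuola \cite{HGM} solve the Hamiltonian equation for data that may vanish linearly and are analytic with respect to $|\phi_0|\rd_x$. Theorem~\ref{thm:A} shows that analyticity cannot be avoided for solutions which are $C^s$, $s>1$, up to a simple zero. At zeros of higher order, weighted Sobolev spaces are expected to suffice \cite{GHGM,HGM}. This is consistent with Theorem~\ref{thm:B}(2), where the perturbation makes the zero simple.
\end{remark}

\subsubsection{Results for KdV-type equations}
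For \eqref{KdV} let $\sigma_c=\frac32-\alpha_1$, again as in \cite{JO}. Here the initial datum itself is always constrained.

\begin{theorem}[Analyticity of the initial data]\label{thm:C}
Let $u$ be a $C^s$ solution of \eqref{KdV} on $[0,T]\times[a,b]$. Then $u_0$ is real analytic on $(a,b)$ in each of the following cases.
\begin{enumerate}
\item $s>\max\{3,\sigma_c-\frac12\}$, $u_0>0$ on $(a,b)$, and $u_0$ vanishes exactly to third order at $a$.
\item $s>1$, $u\in L^2(0,T;H^r(a,b))$ for some $r>\sigma_c+1$, and $u_0$ has exactly one zero $x_0$ in $(a,b)$, with $u_0'(x_0)>0$.
\end{enumerate}
\end{theorem}

Thus $\eps x^3\chi_0(x)$ and $\eps x\chi_0(x)$, $\eps>0$, have no solution in the respective classes. The $L^2_tH^r$ condition is automatic when $\alpha_1\ge\frac32$.

\begin{theorem}[Generic nonexistence]\label{thm:D}
Let $\mathcal Z$ be the closed set of functions in $C^\infty(\bbT;\bbR)$ that have a zero. For every $u_0\in\mathcal Z$ outside a meagre subset of $\mathcal Z$, equation \eqref{KdV} has no $C^s$ solution in $L^2(0,T;H^r(\bbT))$ with datum $u_0$, for any $s>1$, $r>\sigma_c+1$ and $T>0$.
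\end{theorem}

Note that $\mathcal Z$ contains the open set of sign-changing functions. Similarly, if the inviscid surface growth model has a solution in $L^\infty_tC^s$ with $s>2$, then $h_0$ is analytic near each of its nondegenerate local minima. So a generic $h_0\in C^\infty(\bbT)$ has no such solution.

\begin{remark}[Comparison with \cite{ASWY} and \cite{JO}]
Theorem~\ref{thm:C}(1) shows that the nonexistence alternative in \cite[Theorem~1.4]{JO} can always be achieved: of two distinct positive data whose difference has compact support in $(a,b)$, at most one has a solution. For $K(m,2)$, nonexistence is proved in \cite[Theorem~1.5]{JO} in $C^6$, with an extension to $H^\sigma$, $\sigma>\frac{11}2$, indicated there. Theorem~\ref{thm:D} covers $H^\sigma$ for all $\sigma>\frac32$. This includes the space $H^2$ considered by Ambrose--Simpson--Wright--Yang \cite{ASWY}, who proved illposedness in it for $u_t=uu_{xxx}$. For $K(m,n)$ with $n>2$, see Remark~\ref{rem:Kmn}. We make no analyticity claim at double zeros.
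\end{remark}

\begin{remark}[Sharpness of the exponent $\sigma_c+1$]
Let $\alpha_1<1$ and $\mu_1=0$. Define $u$ near $0$ by $u'=(1+u_+^{1-\alpha_1})^{1/2}$ and $u(0)=0$. Then $uu''+\frac{\alpha_1-1}2(u')^2$ is constant, so $u$ is a stationary $C^s$ solution for some $s>1$. It has the form $x+cx_+^{2-\alpha_1}+\cdots$ with $c\neq0$. Hence it lies in $H^r$ for all $r<\sigma_c+1$ and is not analytic. So the exponent in Theorem~\ref{thm:C}(2) cannot be lowered for these equations.
\end{remark}

\subsection{Key mechanism: regularity at a zero as exponential decay}
This subsection is heuristic. Let $d\in\{2,3\}$ be the order of the equation, and let $\rho=|\phi|$ or $\rho=u^{1/3}$. The coordinate $dy=dx/\rho$ sends a simple zero of $\rho$ to $y=-\infty$. There the linearized equation becomes, up to lower order and nonresonant terms,
\[
iv_t+v_{yy}+b_1v_y=0\qquad\text{or}\qquad v_t+v_{yyy}+b_1v_{yy}=0.
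\]
H\"older regularity in $x$ at the zero means that $v$, minus its Taylor polynomial, decays like $e^{\kappa y}$. The Fourier transform of $e^{-\kappa y}v$ is amplified by $e^{-(2\kappa+b_1)\xi t}$ in the first case and by roughly $e^{(3\kappa+b_1)\xi^2t}$ in the second. The condition $d\kappa+b_1>0$ corresponds to $s>\sigma_c-\frac12$. Under it, we have a Cauchy--Riemann type equation, whose solutions are analytic at interior times, or a backward heat equation, whose data must be analytic. A simple zero of $u$ with positive slope also gives backward diffusion, directly in $x$.

\subsection{Discussion of the proof}
\step{1. Reduction to a semilinear system} The coordinate $y$ and the role of the weights are found in \cite{JO}. That $\rd_y\log\phi$ solves a semilinear equation was observed in \cite{HGM}. We normalize $y$ at the zero, so that both equations reduce to one polynomial system on a half-line.

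\step{2. Analytic smoothing} We prove a local weighted estimate that gains a derivative and needs no regularity of the coefficients. It is of the type introduced by T.~Kato \cite{TK}; see \cite{CKS} for the fully nonlinear case and \cite{HaSa,Ta} for analyticity gained from decay. Finite differences then give smoothness, and nested domains as in \cite{MN} give analyticity. At a simple zero of $u$ we use a radial point estimate in the spirit of \cite{Me}, followed by K.~Kato's device of powers of a cutoff \cite{KK}. For nondegenerate equations on $\bbT$, nonexistence has been derived from parabolic or Cauchy--Riemann effects in \cite{Ts,KT,KO1}; see also \cite{Roy}.

\step{3. Counting solutions} For complex Schr\"odinger data we apply the estimate to differences of solutions. A gain of regularity for differences bounds the metric entropy, as in the theory of exponential attractors \cite{EMZ}. Every ball of data contains too many separated points for this bound. Baire's theorem then applies, as it does for semilinear equations in the work of Kondo--Okamoto \cite{KO2}.

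\subsection{Organization of the paper}
Section~\ref{sec:model} treats the model system. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:S}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:K}. Throughout, $\psi\in C_c^\infty(0,1)$ is a fixed nonnegative function with integral $1$.

\section{A model system on a half-line}\label{sec:model}
\subsection{Preliminaries}
Fix a noninteger $\nu>0$, and put $\eps=\min\{\nu,1\}$ and $\Omega=[0,T]\times(-\infty,Y]$. Let $\calE^\nu$ consist of the measurable functions on $\Omega$ that are $\eps$-H\"older in $y$ and have the form
\begin{equation}\label{exp}
\sum_{1\le j<\nu}c_j(t)e^{jy}+O(e^{\nu y}),\qquad c_j\text{ bounded},
\end{equation}
with all bounds uniform in $t$. This class is closed under products and under $\int_{-\infty}^y$. It arises as follows.

\begin{lemma}\label{lem:y}
Let $\rho$ be continuous on $[0,T]\times[0,b]$. Suppose that $\rho/x$ is bounded in $C^\nu([0,b])$, is bounded below by a positive constant, and equals $1$ at $x=0$. Set
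\[
y(t,x)=\log x+\int_0^x\Big(\frac1{\rho(t,x')}-\frac1{x'}\Big)dx',
\]
and suppose that $y(t,b)\ge Y$ for all $t$.
\begin{enumerate}
\item If $F$ is bounded in $C^\nu([0,b])$ and $F(t,0)=0$, then $F\in\calE^\nu$ as a function of $(t,y)$.
\item If $\rd_t(1/\rho)=h_x$ for $x>0$, and $\int h(t,rx)\psi(x)\,dx\to0$ uniformly in $t$ as $r\to0$, then $y_t=h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $F$ and $y-\log x$ are polynomials in $x$ without constant term, up to $O(x^\nu)$. Iterating the identity $x=e^y\exp(\log x-y)$ finitely many times gives an expansion \eqref{exp} for $x$, and hence for $F$. H\"older continuity follows since $x_y=\rho$ is bounded. In (2), the distribution $y_t-h$ does not depend on $x$. Pairing it with $r^{-1}\psi(x/r)$ and letting $r\to0$ shows that it is zero.
\end{proof}

Let $\calP_2=i\rd_t+\rd_y^2$ and $\calP_3=\rd_t+\rd_y^3$. For $d\in\{2,3\}$ we consider distributional solutions of
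\begin{equation}\label{sys}
\calP_dV+\rd_y^{d-2}N(t,U)=0,\qquad Z_y=Q(t,U),\qquad U=(W,Z),\quad W=V_y.
\end{equation}
Here $V$ is complex if $d=2$ and real if $d=3$, and $Z$ is a real vector. The functions $N,Q$ are polynomials in the real coordinates of $U$, whose coefficients are bounded measurable functions of $t$. We assume that
\begin{equation}\label{hyp}
D_WN(t,0)\xi=b_1\xi+b_2\bar\xi,\qquad \nu>\max\{0,-b_1/d\},
\end{equation}
where $b_1,b_2$ are real constants and $b_2=0$ if $d=3$.

\begin{proposition}\label{prop:model}
Let $V,U\in\calE^\nu$ satisfy \eqref{sys} and \eqref{hyp}, with $V$ continuous on $\Omega$. Then $V(t,\cdot)$ is real analytic on $(-\infty,Y)$ for $0<t<T$. If $d=3$, this also holds for $t=0$.
\end{proposition}

\subsection{Weighted local smoothing estimate}
Fix $\kappa$ with $\max\{0,-b_1/d\}<\kappa<\nu$. Put $\Omega_\delta^+=(0,T-\delta)\times(-\infty,Y-\delta)$. Let $\Omega_\delta=\Omega^+_\delta\cap\{t>\delta\}$ if $d=2$, and $\Omega_\delta=\Omega^+_\delta$ if $d=3$. We write $\nrm f_\delta=\nrm{e^{-\kappa y}f}_{L^2(\Omega_\delta)}$.

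For $0<\eta\le1$, choose cutoffs $\chi(t),\zeta(y)$ with values in $[0,1]$ and $j$-th derivatives $O(\eta^{-j})$, with $\zeta$ nonincreasing. We require that $\chi\zeta=1$ on $\Omega_{\delta+\eta}$, and that $\chi\zeta=0$ outside $\Omega_{\delta+\eta/2}$ for $t>0$. For a large constant $K$, define
\begin{equation}\label{weights}
n=\chi^2\zeta^2e^{-\varphi},\qquad m=\int_y^\infty n\,dy',\qquad \varphi(y)=2\kappa y+\eps^{-1}Ke^{\eps y}.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $\nrm v_\delta$, $\nrm{v_y}_\delta$ and $\nrm F_\delta$ be finite. Suppose that on $\Omega_\delta$
\begin{equation}\label{lin}
\calP_dv+\rd_y^{d-2}(b_1v_y+b_2\bar v_y+E)=0,\qquad
|E|\le C_0e^{\eps y}|v_y|+C_0\int_{-\infty}^ye^{\eps y'}|v_y|\,dy'+|F|.
\end{equation}
There are constants $K$ and $C$, depending only on $C_0,b_1,b_2,\kappa,\eps,Y$, such that
\begin{equation}\label{gain}
\nrm{v_y}_{\delta+\eta}\le C(\nrm F_\delta+\eta^{-1}\nrm v_\delta).
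\end{equation}
For $d=2$ the same holds with $\Omega^+_\delta$ in place of $\Omega_\delta$ throughout, provided that $v,v_y$ are $O(e^{\nu y})$ and continuous up to $t=0$, and
\begin{equation}\label{sign}
\int m\big(\Im(\bar vv_y)+|b_2||v|^2\big)\Big|_{t=0}\,dy\le0.
\end{equation}
\end{lemma}
\begin{proof}
Since $\varphi$ is convex and $\zeta$ is nonincreasing,
\begin{equation}\label{wb}
m\le\frac n{2\kappa+Ke^{\eps y}},\qquad |n_{yy}|\le C\eta^{-2}e^{-2\kappa y},\qquad |m_t|\le C\eta^{-1}e^{-\kappa y}n^{1/2}.
\end{equation}
In particular $\frac d2n+b_1m\ge cn$, with $c>0$ independent of $K$, because $d\kappa+b_1>0$. Put
\[
R=b_1v_y+b_2\bar v_y+E,\qquad \mathsf S=\nrm{n^{1/2}v_y}_{L^2},\qquad \mathsf M=\nrm F_\delta+\eta^{-1}\nrm v_\delta.
\]
Both $e^{2\kappa y}n$ and $e^{2\kappa y}m$ are nonincreasing in $y$. By Young's inequality, $\int_{-\infty}^y$ therefore has norm at most $\kappa^{-1}$ on $L^2(n\,dy)$ and on $L^2(m\,dy)$. Hence
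\begin{equation}\label{Eb}
\nrm{m^{1/2}E}_{L^2}\le C'K^{-1/2}\mathsf S+C\mathsf M,\qquad \nrm{n^{1/2}R}_{L^2}\le C(\mathsf S+\mathsf M),
\end{equation}
where $C'$ denotes constants independent of $K$. The identities below are derived for the mollifications of $v$ and $E$ in $y$, which solve the same constant coefficient equation. The resulting inequalities pass to the limit.

For $d=3$, multiplication by $mv$ gives
\[
\tfrac12\int mv^2\Big|_{t=0}+\iint(\tfrac32n+b_1m)v_y^2=\iint\big(\tfrac12(n_{yy}-m_t)v^2+nvR-mv_yE\big),
\]
and we discard the first term.

For $d=2$, the density $j=\Im(\bar vv_y)$ satisfies
$j_t=\rd_y\big(\frac12\rd_y^2|v|^2-2|v_y|^2+\Re(\bar vR)\big)-2\Re(\bar v_yR)$. Thus
\begin{align*}
2\iint(n+b_1m)|v_y|^2=\int mj\Big|_{t=0}&+\iint\big(m_tj+\tfrac12n_{yy}|v|^2+n\Re(\bar vR)-2m\Re(\bar v_yE)\big)\\
&-2b_2\Re\iint mv_y^2.
\end{align*}
For the last term we use $\rd_t(v^2)=2i((vv_y)_y-v_y^2+vR)$, which gives
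\[
\Big|\iint mv_y^2\Big|\le\tfrac12\int m|v|^2\Big|_{t=0}+\iint\big(|m_t||v|^2+n|v||v_y|+m|v||R|\big).
\]
The terms at $t=0$ are absent on $\Omega_\delta$. On $\Omega_\delta^+$ their sum is nonpositive by \eqref{sign}.

In every case \eqref{wb} and \eqref{Eb} yield $c\mathsf S^2\le C'K^{-1/2}\mathsf S^2+C\mathsf M(\mathsf S+\mathsf M)$. For large $K$ we obtain $\mathsf S\le C\mathsf M$, which implies \eqref{gain}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}
\step{Removal of the Taylor polynomial}
Write $V=V^0+\tilde V$ and $U=U^0+\tilde U$, where $V^0,U^0$ are the finite sums in \eqref{exp}. Then $\tilde U=(\tilde W,\tilde Z)$ with $\tilde W=\tilde V_y$. The function $N(t,U^0)$ is a polynomial in $e^y$. Let $\tilde N$ be $N(t,U)$ minus the terms of this polynomial of degree less than $\nu$, and define $\tilde Q$ likewise. Then
\begin{equation}\label{sys2}
\calP_d\tilde V+\rd_y^{d-2}\tilde N=0,\qquad \tilde Z_y=\tilde Q.
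\end{equation}
Indeed, by \eqref{sys} the defect in each equation has the form $\sum_{0\le j<\nu}e_j(t)e^{jy}$, with distributions $e_j$. Its pairing with a test function translated by $-l$ in $y$ is $O(e^{-\nu l})$. Letting $l\to\infty$ gives $e_j=0$ for all $j$.

Adjoin $e^{\lceil\nu\rceil y}$ to $\tilde Z$ as a further component. Then $\tilde N$ and $\tilde Q$ are finite sums of products
\begin{equation}\label{mono}
f_0f_1\cdots f_p,\qquad 1\le p\le p_0,\qquad f_0=c(t)e^{jy},\quad 0\le j\le j_0,
\end{equation}
where $c$ is bounded and $f_1,\dots,f_p$ are real coordinates of $\tilde U$. Moreover
\[
\mathcal A:=D_{\tilde W}\tilde N=D_WN(t,U)=D_WN(t,0)+O(e^{\eps y}).
\]
So Lemma~\ref{lem:lin} applies to the equation
\begin{equation}\label{linA}
\calP_dv+\rd_y^{d-2}(\mathcal Av_y+F)=0.
\end{equation}

\step{Smoothness}
For $0<h<1$ let $\Delta_hf(y)=f(y)-f(y-h)$. The translation is a contraction for $\nrm\cdot_\delta$, and $\nrm{\Delta_hf}_\delta\le h\nrm{f_y}_\delta$. Say that $\tilde U$ has \emph{order $r$} if there is $k$ such that $\nrm{\Delta_h^k\tilde U}_\delta=O(h^r)$ for every $\delta>0$. It has order $0$, since $\kappa<\nu$. We show that order $r$ implies order $r+\eps$. We may assume $k\ge r+1$.

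Let $l\ge(p_0+1)k$ and apply $\Delta_h^l$ to \eqref{mono}. The discrete Leibniz rule gives a sum of products of translates of $\Delta_h^{l_i}f_i$, with $\sum l_i=l$. In each product some $l_i$ is at least $k$.
\begin{itemize}
\item If $l_0\ge k$, the product is $O(h^{r+1})$ in $\nrm\cdot_\delta$.
\item If $k\le l_i<l$ for some $i\ge1$, that factor is $O(h^r)$ in $\nrm\cdot_\delta$, and another factor is $O(h^\eps)$ in $L^\infty$.
\item If $l_i=l$ for some $i\geq1$, then $\Delta_h^lf_i$ appears untranslated. Removing the translations from the other factors costs $O(h^{r+\eps})$.
\end{itemize}
Consequently, in each norm $\nrm\cdot_\delta$,
\[
\Delta_h^l\tilde N=\mathcal A\Delta_h^l\tilde W+D_{\tilde Z}\tilde N\,\Delta_h^l\tilde Z+O(h^{r+\eps}),\qquad \Delta_h^l\tilde Q=O(h^r).
\]
For $l>(p_0+1)k$ it follows that $\Delta_h^l\tilde Z$ and $\Delta_h^l\tilde V$ are $O(h^{r+1})$. Applying \eqref{gain} to $v=\Delta_h^l\tilde V$ gives $\Delta_h^l\tilde W=O(h^{r+\eps})$, as claimed.

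Thus $\tilde U$ has every order $r$. Put $\tilde U_h=\int\psi(\theta)(1-\Delta_{\theta h}^k)\tilde U\,d\theta$, which is a linear combination of one-sided mollifications. Then $\nrm{\tilde U-\tilde U_h}_\delta=O(h^r)$ and $\nrm{\rd_y^{2j}\tilde U_h}_\delta=O(h^{-2j})$. Interpolation gives $\nrm{\rd_y^j(\tilde U_h-\tilde U_{h/2})}_\delta=O(h^{r/2-j})$. Summing dyadically, we find $\nrm{\rd_y^j\tilde U}_\delta<\infty$ for all $j$ and all $\delta>0$.

Since $e^{-\kappa y}\tilde U$ is bounded, the same holds for $\tilde N$, by Moser's inequality
\begin{equation}\label{moser}
\nrm{fg}_{H^j}\le C(\nrm f_{L^\infty}\nrm g_{H^j}+\nrm f_{H^j}\nrm g_{L^\infty}).
\end{equation}
By \eqref{sys2} it then holds for $\rd_t\tilde W$. Hence every $e^{-\kappa y}\rd_y^j\tilde W$ is in $L^\infty(\Omega_\delta)$. So is every $e^{-\kappa y}\rd_y^j\tilde Z$, by induction from $\tilde Z_y=\tilde Q$. After replacing $\Omega_0$ by $\Omega_\delta$ with $\delta$ arbitrarily small, we may assume that these bounds hold on $\Omega_0$.

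\step{Analyticity}
For $\delta\le\delta_0=\min\{1,T/4\}$ define
\[
\nrm f_{X_\delta}=\nrm{e^{-\kappa y}f}_{L^\infty(\Omega_\delta)}+\sum_{j\le4}\nrm{\rd_y^jf}_\delta .
\]
By \eqref{moser} and $\kappa>0$, we have $\nrm{fg}_{X_\delta}\le C\nrm f_{X_\delta}\nrm g_{X_\delta}$ uniformly in $\delta$. For solutions of \eqref{linA} with the regularity just obtained, and $\delta+\eta\le\delta_0$, we claim that
\begin{equation}\label{gainX}
\nrm{v_y}_{X_{\delta+\eta}}\le C(\nrm F_{X_\delta}+\eta^{-1}\nrm v_{X_\delta}).
\end{equation}
To see this, apply \eqref{gain} successively to $\rd_y^jv$, $j=0,\dots,4$, shrinking the domain by $\eta/5$ each time. The commutator $[\rd_y^j,\mathcal A]v_y$ involves only $\rd_y^iv_y$ with $i<j$, which has already been estimated. Equation \eqref{linA} then bounds $\nrm{\rd_tv_y}_{\delta+\eta}$ and $\nrm{\rd_tv_{yy}}_{\delta+\eta}$. The one-dimensional Sobolev inequality in each variable gives the $L^\infty$ bound.

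Let
\[
A_k=\sup_{0<\delta\le\delta_0}\frac{\delta^k}{k!}\nrm{\rd_y^k\tilde U}_{X_\delta}<\infty .
\]
For $k\ge2$, the function $v=\rd_y^{k-1}\tilde W$ solves \eqref{linA}. Here $F$ is the sum of $D_{\tilde Z}\tilde N\,\rd_y^k\tilde Z$ and of those Leibniz terms of $\rd_y^k\tilde N$ in which none of $f_1,\dots,f_p$ receives $k$ derivatives. Also $\rd_y^k\tilde Z=\rd_y^{k-1}\tilde Q$. We use \eqref{gainX} with $(\delta,\eta)$ replaced by $(\delta-\delta/k,\delta/k)$. Since $(1-1/k)^{-k}\le4$, we obtain
\[
A_k\le C\sum_{p=1}^{p_0}\ \sum_{\substack{k_0+\dots+k_p\in\{k-1,k\}\\ k_1,\dots,k_p<k}}\frac{j_0^{k_0}}{k_0!}A_{k_1}\cdots A_{k_p},
\]
with $C$ independent of $k$. Put $\Phi_l=\sum_{k=1}^lA_kz^k$, where $0<z\le1$. Multiply the last inequality by $z^k$ and sum over $2\le k\le l$. Each term has either a spare factor $z$, or two positive indices among $k_1,\dots,k_p$. Hence there is $C_1\ge\max\{1,A_1\}$ such that
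\[
\Phi_l\le C_1(z+\Phi_{l-1}^2)\quad\text{whenever }\Phi_{l-1}\le1.
\]
For $z=(2C_1)^{-2}$, induction gives $\Phi_l\le(2C_1)^{-1}$ for all $l$. Thus $|\rd_y^kV|\le C_\delta^{k+1}k!$ almost everywhere on $\Omega_\delta$. By continuity of $V$, these bounds hold at every time in the closed time interval of $\Omega_\delta$. This proves the proposition. \qed

\section{Schr\"odinger-type equations}\label{sec:S}
We first reduce \eqref{DS} to the model system and then count solutions. In this section $\mu_1$ may be any bounded measurable function of $t$.

\subsection{Properties of a linearly degenerate solution}
\begin{lemma}\label{lem:zero}
Let $\phi$ be a $C^s$ solution, $s>1$. The zero set of $\phi(t,\cdot)$ does not depend on $t$. At a zero $x_0$, the slope $c(t)=\phi_x(t,x_0)$ satisfies $i\dot c+(\alpha_1+\beta_1)|c|^2c=0$.
\end{lemma}
\begin{proof}
Suppose $\phi(t_0,x_0)=0$. After a reflection if necessary, $\phi^r=r^{-1}\phi(t,x_0+rx)$ is defined on $[0,1]$ for small $r>0$. It solves \eqref{DSw} with $r^2\mu_1$ in place of $\mu_1$, and $|\phi^r_x|\le C$. So $q=\int\phi^r\psi\,dx$ satisfies $|q(t_0)|\le C$ and $|\dot q|\le C(1+|q|)^3$. It follows that $\phi^r$ is bounded uniformly in $r$ for $|t-t_0|\le T_0$, with $T_0$ independent of $t_0$. Thus $\phi(t,x_0)=0$ for these $t$, and by iteration for all $t$. Finally, $\phi^r\to c(t)x$ in $C^1$ uniformly in $t$, and the ODE is the limit of \eqref{DSw}.
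\end{proof}

\subsection{Renormalization and proof of Theorem~\ref{thm:A}}\label{ss:ren}
Take $a=0$. Decreasing $b$ slightly, we may assume $\phi_0\ne0$ on $(0,b]$. By the symmetry $\phi\mapsto c^{-1}\phi(|c|^{-2}t,x)$ we may assume $\phi_0'(0)=1$. By Lemma~\ref{lem:zero}, the continuous function $\phi/x$ has no zeros on $[0,T]\times[0,b]$, and equals $e^{i(\alpha_1+\beta_1)t}$ at $x=0$. It is bounded in $C^\nu$, where $\nu=s-1$. So Lemma~\ref{lem:y} applies to $\rho=|\phi|$.

Let $L=\log\phi$ be the branch with $L-\log x\to i(\alpha_1+\beta_1)t$ as $x\to0$, and let $P=\rho L_x$. Then $P$ is bounded in $C^\nu$, $P(t,0)=1$ and $\Re P=\rho_x$. Since $\phi\in L^2_tH^1$ and $\phi_t\in L^2_tH^{-1}$, the chain rule in $t$ is valid locally in $x>0$, by mollification. It gives
\[
iL_t+\rho P_x+B=0,\qquad B=(1+\beta_1)P^2-P\Re P+\alpha_1|P|^2+\mu_1\rho^2,
\]
and $\rd_t(1/\rho)=h_x$, where
\[
h=\Im P+H,\qquad H=\int_0^x\frac{\Im B}\rho\,dx',\qquad \Im B=(1+2\beta_1)\Re P\,\Im P+\rho^2\Im\mu_1 .
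\]
By Lemma~\ref{lem:y}, $y_t=h$. In particular $y$ is locally Lipschitz. The chain rule also gives
\[
\rd_t(L/\rho)=\rd_x(iP+hL)+(iB-hP)/\rho.
\]
Testing this against functions $\Psi(t,y(t,x))$, we find $iL_t+L_{yy}+B+ihP=0$ in the coordinates $(t,y)$.

Set $V=L-y-i(\alpha_1+\beta_1)t$, so that $W=V_y=P-1$, and set $Z=(H,\rho^2)$. We obtain \eqref{sys} with $d=2$ and
\begin{equation}\label{NS}
N=B-(\alpha_1+\beta_1)+i(\Im W+H)(1+W),\qquad Q=\big(\Im B,\ 2\rho^2(1+\Re W)\big).
\end{equation}
The part of $N$ linear in $W$ is $(1+\alpha_1+2\beta_1)W+(\alpha_1-1)\bar W$. Thus $b_1=3-2\sigma_c$, and the condition on $\nu$ in \eqref{hyp} is exactly $s>s_*$.

On every half-strip in the range of the coordinates, $U$ and $V=\int_{-\infty}^yW$ belong to $\calE^\nu$. Each point with $0<t<T$ and $0<x<b$ is interior to such a half-strip, over a short time interval. By Proposition~\ref{prop:model}, $L$ is analytic in $y$ there. So is $x$, because $x_y=e^{\Re L}>0$. Hence $\phi=e^L$ is analytic in $x$.

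If $\phi_0$ is real, put $\phi(t)=\overline{\phi(-t)}$ for $t<0$. This gives a $C^s$ solution on $[-T,T]$, with $\bar\mu_1$ in place of $\mu_1$ for $t<0$. Now $t=0$ is an interior time. \qed

\subsection{Counting solutions}
\begin{proposition}\label{prop:count}
Let $f\in C^2([0,b])$ satisfy $f(0)=0\ne f'(0)$ and $f\ne0$ on $(0,b]$. Let $J=[x_1,x_2]\subset(0,b)$, $s>s_*$ and $T,M_0>0$. Every neighborhood of $0$ in $C_J^\infty$ contains $g$ such that no $C^s$ solution on $[0,T]\times[0,b]$ with datum $f+g$ satisfies $\sup_t\nrm{\phi(t)}_{C^s}\le M_0$.
\end{proposition}
\begin{proof}
Suppose not, and normalize $f'(0)=1$.

\step{Choice of initial data}
For a large integer $k$, put $M=k^6$, $\lambda=M^3$ and $\gamma=2^{-k/2}$. For $e\in\{0,1\}^M$ let
\[
g_e(x)=\gamma\exp(-i\lambda x)\sum_{j=0}^{M-1}e_j\,\psi\Big(M\frac{x-x_1}{x_2-x_1}-j\Big).
\]
These functions tend to $0$ in $C^\infty_J$ as $k\to\infty$, uniformly in $e$. So for large $k$ each $f+g_e$ has a solution $\phi^e$ bounded by $M_0$. Below, constants are independent of $k$ and $e$.

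The $\phi^e$ are bounded in $C^s$ and their time derivatives are bounded in $W^{-1,\infty}$. They are therefore equicontinuous in $t$ with values in $C^1$. After decreasing $T$, we have $|\phi^e|\ge cx$. Let $y^e,V^e,U^e$ be as in Section~\ref{ss:ren}, let $y_f$ be the coordinate defined by $|f|$, and put $y_i=y_f(x_i)$. An integration by parts gives
\begin{equation}\label{shift}
y^e(0,x)-y_f(x)=-\int_0^x\frac{\Re(g_e/f)}{|f|}\,dx'+O(\gamma^2)=O(\gamma M^{-2}).
\end{equation}
Fix $Y\in(y_2,y_f(b))$. Since $|y_t^e|\le C$, we may decrease $T$ so that all the $V^e,U^e$ are defined on $\Omega$. Their bounds in $\calE^\nu$ are uniform.

Let $e\ne e'$ and $v=V^e-V^{e'}$. Then $v(0,y)=0$ for $y\le y_1$. At $t=0$, on $[x_1,b]$, we have
\[
L^e=\log f+g_e/f+O(\gamma^2),\qquad P^e=|f|f'/f-i\lambda|f|g_e/f+O(\gamma M).
\]
Both $L^e$ and $P^e$ are uniformly Lipschitz there, since $f\in C^2$. Regard $|f|$ and $G=(g_e-g_{e'})/f$ as functions of $y_f$. Then \eqref{shift} gives, on $[y_1,Y]$,
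\[
v(0)=G+O(\gamma M^{-2}),\qquad v_y(0)=-i\lambda|f|G+O(\gamma M).
\]
The function $G$ is supported in $[y_1,y_2]$, with $|G|\le C\gamma$ and $\nrm G_{L^2}^2\ge c\gamma^2/M$. Hence
\begin{equation}\label{sep}
\nrm{v(0)}_{L^2(y_1,y_2)}\ge c\gamma M^{-1/2}=ck^{-3}2^{-k/2}.
\end{equation}
Fix $0<\delta_0<\frac14\min\{1,T,Y-y_2\}$. For $\delta+\eta\le2\delta_0$, the weight $m(0,\cdot)$ associated with $\Omega^+_\delta$ is bounded above on $[y_1,Y]$ and below on $[y_1,y_2]$, uniformly in $\delta,\eta$. So the integral in \eqref{sign} is at most $-c\gamma^2M^2+C\gamma^2M$, which is negative for large $k$.

\step{Estimate for differences}
We have $\rho^2=\exp(2y+2\Re V)$ and
\[
H=(1+2\beta_1)\Im V+\int_{-\infty}^y\big((1+2\beta_1)\Re W\,\Im W+\rho^2\Im\mu_1\big)\,dy'.
\]
It follows from \eqref{NS} that $v$ satisfies \eqref{lin} with $F=C|v|+C\int_{-\infty}^y|v|\,dy'$.

Next we show that $|v|+|v_y|\le Ce^{\nu y}$. Suppose that the coefficients in the expansion \eqref{exp} of $v$ vanish below some index $j<\nu$. Test \eqref{lin} against $e^{jl}\psi(y+l)$, integrate in time and let $l\to\infty$. Since $c_j(0)=0$, this gives $|c_j(t)|\le C\int_0^t|c_j|$. So $c_j=0$, and the claim follows by induction.

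From now on the norms $\nrm\cdot_\delta$ are taken over $\Omega^+_\delta$. The second part of Lemma~\ref{lem:lin}, together with \eqref{lin}, yields
\begin{equation}\label{diff}
\nrm{v_y}_{\delta+\eta}+\nrm{\calP_2v}_{\delta+\eta}\le C\eta^{-1}\nrm v_\delta\qquad(\delta+\eta\le2\delta_0).
\end{equation}

\step{Pigeonhole argument}
Let $\eta=\delta_0/(2k)$ and $r=\theta\eta$, where $\theta\in(0,1)$ is a small constant. Tile $\{t\ge0\}$ by boxes $\mathcal B$ of length $r^2$ in $t$ and $r$ in $y$. Write $v_{\mathcal B}$ for the mean over $\mathcal B$. For $\mathcal B\subset\Omega$ we have
\begin{equation}\label{poinc}
\nrm{v-v_{\mathcal B}}_{L^2(\mathcal B)}\le Cr\big(\nrm{v_y}_{L^2(\mathcal B)}+\nrm{\calP_2v}_{L^2(\mathcal B)}\big).
\end{equation}
Indeed, rescale to the unit box and compare $v$ with $\int v\psi\,dy$, whose time derivative is $-i\int(\psi\calP_2v+\psi'v_y)\,dy$.

Choose $C_1$ so that the region $y<-C_1k$ contributes at most $C2^{-k}$ to $\nrm v_0$. This is possible since $\kappa<\nu$. At most $Ck^4$ boxes in $\Omega$ meet $\{y\ge-C_1k\}$. Put $C_2=\kappa C_1+1$. The means $V^e_{\mathcal B}$ are bounded, so specifying all of them on these boxes to accuracy $\exp(-C_2k)$ leaves at most $\exp(Ck^5)$ possibilities. There are $2^{k^6}$ choices of $e$. For large $k$ we can thus pick $e\ne e'$ such that $|v_{\mathcal B}|\le\exp(-C_2k)$ on all these boxes.

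A box that meets $\Omega^+_{(2i+2)\eta}$ lies in the closure of $\Omega^+_{(2i+1)\eta}$. Summing the squares of \eqref{poinc} with weights and using \eqref{diff}, we obtain
\[
\nrm v_{(2i+2)\eta}\le C\theta\nrm v_{2i\eta}+C2^{-k},\qquad 0\le i<k,
\]
with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le\frac12$. Since $\nrm v_0\le C$, iteration gives $\nrm v_{\delta_0}\le C2^{-k}$. By \eqref{diff}, on $(0,T/2)\times(y_1-1,Y-2\delta_0)$ the norms of $v$ in $L^2_tH^1$ and of $v_t$ in $L^2_tH^{-1}$ are $O(2^{-k})$. Therefore $\nrm{v(0)}_{L^2(y_1,y_2)}\le C2^{-k}$. This contradicts \eqref{sep} for large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
For rational noninteger $s>s_*$ and integer $l\ge1$, let $S_{s,l}$ be the set of initial values of $C^s$ solutions on $[0,1/l]\times\bbT$ with norm at most $l$. The solvable data form the union of these sets. By the Arzel\`a--Ascoli theorem, the corresponding solutions are precompact in $C([0,1/l];C^1)$, and \eqref{DSw} passes to the limit. So $S_{s,l}$ is closed in $C^1(\bbT)$.

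In (1), we may assume by reflection and translation that the simple zero is $0$ and is the left endpoint of the component. For any $g\in C^\infty_J$, the function $f=f_0+g$ has no zero in $(0,b]$ for some $b>\min J$. Apply Proposition~\ref{prop:count} to a subinterval of $J\cap(0,b)$. It shows that the closed set $\{g\in C_J^\infty:f_0+g\in S_{s,l}\}$ has empty interior, which proves (1).

Any zero $x_0$ can be made simple by adding an arbitrarily small multiple of $(x-x_0)\chi_0(x-x_0)$. So (2) follows from (1) and Baire's theorem. These perturbations preserve the zero. Hence each $S_{s,l}$ is nowhere dense among the smooth data with a zero, which proves (3). \qed

\section{KdV-type equations}\label{sec:K}
Cubic zeros reduce to the model system. Simple zeros, which may move, are treated in the original coordinate.

\subsection{Cubic degeneracy: proof of Theorem~\ref{thm:C}(1)}
Consider the equation
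\begin{equation}\label{rho}
\rho_t+\rho^3\rho_{xxx}+\gamma_1\rho^2\rho_x\rho_{xx}+\gamma_2\rho\rho_x^3+\mu_1\rho^p\rho_x=0,\qquad p>1,
\end{equation}
with real coefficients. We assume that $p$ is an integer or that $\gamma_1\ge0$.

\begin{proposition}\label{prop:rho}
Let $\nu>\max\{0,-\gamma_1/3\}$. Let $\rho$ be continuous on $[0,T]\times[0,b]$ and bounded in $C^{1+\nu}([0,b])$, with $\rho(t,0)=0$ and $\rho\ge cx$ for some $c>0$. If $\rho$ is a classical solution of \eqref{rho} for $x>0$, then $\rho(0,\cdot)$ is real analytic on $(0,b)$.
\end{proposition}
\begin{proof}
Decrease $\nu$ so that it is not an integer, and so that $\nu<\min\{1,p-1\}$ if $p$ is not an integer. Then $\rho^{p-1}$ is bounded in $C^\nu$.

Let $A(t)=\rho_x(t,0)>0$. The three middle terms of \eqref{rho} are a linear combination of $(\rho^3\rho_x)_{xx}$, $(\rho^2\rho_x^2)_x$ and $\rho\rho_x^3$. So we may pass to the limit $r^{-1}\rho(t,rx)\to A(t)x$ in the equation, which gives $\dot A=-\gamma_2A^4$. Now replace $\rho$ by $\rho/A$ and $t$ by $\int_0^tA^3$. Then Lemma~\ref{lem:y} applies. With $P=\rho_x$ and $\rd_y=\rho\rd_x$, the equation at fixed $x$ reads
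\[
-\rd_t\log\rho=P_{yy}+(\gamma_1-1)PP_y+B,\qquad B=\gamma_2(P^3-1)+\mu_1A^{p-3}\rho^{p-1}P .
\]
Hence $\rd_t(1/\rho)=h_x$, where
\[
h=P_y+\tfrac{\gamma_1-1}2(P^2-1)+H,\qquad H=\int_{-\infty}^yB\,dy'.
\]
An integration by parts shows that $\int\rho P_x\,r^{-1}\psi(x/r)\,dx=O(\sup_{x\le r}|P-1|)\to0$. Thus $y_t=h$ by Lemma~\ref{lem:y}. In the coordinates $(t,y)$, the function $V=\log\rho-y$ satisfies $V_y=P-1$ and
\[
V_t+V_{yyy}+\rd_y\big(\tfrac{\gamma_1}2(P^2-1)+G\big)=0,\qquad
G=\int_{-\infty}^y\Big(\tfrac{\gamma_1-1}2(P^2-1)P+HP+B\Big)dy'.
\]
This is \eqref{sys} with $d=3$, $b_1=\gamma_1$ and $Z=(\rho^{p-1},H,G)$, since $(\rho^{p-1})_y=(p-1)P\rho^{p-1}$. For any $Y<y(0,b)$ and small $T$, we have $V,U\in\calE^\nu$. By Proposition~\ref{prop:model}, $\rho(0,\cdot)$ is analytic in $y$. Since $x_y=\rho>0$, it is analytic in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Take $a=0$ and decrease $b$ so that $u_0>0$ on $(0,b]$. Since $s>3$, the solution is classical. For small $r$, the function $u^r=r^{-3}u(t,rx)$ solves \eqref{KdV} on $[0,1]$, with $r^{3m-4}\mu_1$ in place of $\mu_1$, and $|u^r_{xxx}|\le C$. Let $q(t)=\nrm{u^r(t)}_{L^\infty(0,1)}$. Then $q(0)\le C$, and $\nrm{u^r}_{C^3}\le C(1+q)$ by interpolation. So $q(t)\le C+C\int_0^t(1+q)^m$. On a short time interval $q$ is therefore bounded uniformly in $r$, which means that $|u|\le Cx^3$.

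By Taylor's formula, $u/x^3$ and $u_x/x^2$ are then continuous in $(t,x)$ and bounded in $C^{s-3}$. After decreasing $T$ again, $u/x^3\ge c>0$. Thus $\rho=u^{1/3}$ has $\rho_x=\frac13(u_x/x^2)(u/x^3)^{-2/3}$ bounded in $C^{s-3}$. It solves \eqref{rho} with $\gamma_1=6+3\alpha_1$, $\gamma_2=2+6\alpha_1$ and $p=3m-3$. Since $-\gamma_1/3=\sigma_c-\frac72$, Proposition~\ref{prop:rho} applies with $\nu=s-3$.
\end{proof}

\begin{remark}\label{rem:Kmn}
Let $u>0$ solve the $K(m,n)$ equation $u_t+(\frac1mu^m)_x+(\frac1nu^n)_{xxx}=0$, and put $q=\frac3{n-1}$. Then $\rho=u^{1/q}$ solves \eqref{rho} with $\gamma_1=3(q+2)$, $\gamma_2=(q+1)(q+2)$ and $p=q(m-1)$. So for $1<n<3m-2$, Proposition~\ref{prop:rho} applies with any $\nu>0$ at zeros of the critical order $q$ singled out in \cite{JO}.
\end{remark}

\subsection{Simple zeros: proof of Theorem~\ref{thm:C}(2)}
\step{Choice of weight}
Take $x_0=0$, and shrink $[a,b]$ slightly so that $u_0$ does not vanish at the endpoints. After decreasing $T$, there are $c_0,\ell>0$ with $[-2\ell,2\ell]\subset(a,b)$ such that
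\[
u_x\ge c_0\ \text{ for }|x|\le2\ell,\qquad u\operatorname{sgn}x\ge c_0\ \text{ for }|x|\ge\ell .
\]
Let $\mathcal R=[0,T)\times(a,b)$. Given $\beta>0$ and a compact subset of $\mathcal R$, there is $\omega\in C_c^\infty(\mathcal R)$, positive on that subset, such that
\begin{equation}\label{om}
0\le\omega\le1,\qquad u\omega_x\le0,\qquad \beta u_x\omega-u\omega_x\ge\beta c_0\omega .
\end{equation}
Indeed, take $\omega=\chi(t)\zeta(x)e^{-K\varphi(x)}$ with $K$ large. Here $\chi,\zeta$ are cutoffs with $\zeta=1$ on $[-2\ell,2\ell]$ and $x\zeta'\le0$. The function $\varphi$ vanishes on $[-\ell,\ell]$, and satisfies $x\varphi'\ge0$ everywhere and $|\varphi'|=1$ for $|x|\ge2\ell$.

\step{Smoothness}
We use the following standard properties of Bony's paraproduct $T_f$, for $f\in C^\varrho(\bbR)$ with noninteger $\varrho>0$; see \cite{Bo} and \cite[Chapters~5 and~6]{Met}.
\begin{enumerate}
\item[(P1)] $T_f$ is bounded on each $H^\sigma$, and $\nrm{fg-T_fg}_{H^{\sigma+\varrho}}\le C\nrm f_{C^\varrho}\nrm g_{H^\sigma}$ for $-\varrho<\sigma<0$.
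\item[(P2)] $\nrm{f^2-2T_ff}_{H^{\sigma+\varrho}}\le C\nrm f_{C^\varrho}\nrm f_{H^\sigma}$ for $\sigma\ge0$.
\item[(P3)] If $p(\xi)$ ranges over a bounded set of symbols of order $k$, then $p(D)T_f-\sum_{j<\varrho}\frac1{i^jj!}T_{\rd^jf}\,p^{(j)}(D)$ maps $H^\sigma$ to $H^{\sigma-k+\varrho}$ with norm at most $C\nrm f_{C^\varrho}$.
\end{enumerate}
We may assume that $s=1+\eps$ with $0<\eps<1$, and that $u\in L^2_tH^{r_0}$ with $r_0\ge1$ and $r_0>\sigma_c+1$. Fix $0<\theta<\eps$ such that $2\theta\nrm{u_x}_{L^\infty}\le c_0(r_0-1-\sigma_c)$. Suppose that $u\in L^2_tH^r$ locally in $\mathcal R$, where $r\ge r_0$. We show that the same holds with $r+\theta$ in place of $r$.

Let $\omega$ satisfy \eqref{om} with $\beta=r-1-\sigma_c$, and restrict $t$ to the time support of $\omega$. Let $U=\zeta_1u$, where $\zeta_1\in C_c^\infty(a,b)$ equals $1$ near the spatial support of $\omega$. For $0<h<1$ put
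\[
\Lambda(\xi)=\brk\xi^{r-1+\theta}\brk{h\xi}^{-\theta},\qquad q(\xi)=r-1+\theta\brk{h\xi}^{-2},\qquad v=\Lambda(D)U .
\]
Uniformly in $h$, the symbol $\Lambda$ has order $r-1+\theta$, and $\xi\Lambda'/\Lambda-q$ has order $-2$. For each $h$ we have $v\in L^2_tH^1$, and $v$ is bounded in $L^2_tH^{1-\theta}$ uniformly in $h$. Applying (P2), (P3) and (P1) in turn, we find
\begin{align*}
\tfrac12\Lambda(D)\rd_x(U^2)&=Uv_x+T_{U_x}(1+q(D))v+O_{L^2_tH^1}(1),\\
\rd_xT_{U_x}(1+q(D))v&=U_x(1+q(D))v_x+O_{L^2_tL^2}(1),\\
\tfrac12\Lambda(D)(U_x^2)&=U_xv_x+O_{L^2_tL^2}(1),
\end{align*}
uniformly in $h$. Here (P1) is used with $\sigma=-\theta$. Next, $\Lambda(D)\rd_x(U^m)$ is bounded in $L^2_tH^{-\theta}$, by \eqref{moser} with exponent $r$. The error made by $\zeta_1$ in \eqref{KdVw} lies in $L^\infty_tH^{-2}$ and vanishes near the spatial support of $\omega$. Its image under $\Lambda(D)$ is therefore smooth in $x$ there, uniformly in $h$. So near this support
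\[
v_t+\rd_x^2(uv_x)+\rd_x\big(u_x(\alpha_1-2+q(D))v_x\big)=F,\qquad\nrm F_{L^2_tH^{-1}}\le C .
\]
Multiply by $wv$, where $w=\omega^2$, and discard the term at $t=0$, which has a favorable sign. This gives
\begin{align*}
\iint(\beta u_xw-\tfrac32uw_x)v_x^2\le{}&-\theta\iint u_xwv_x\brk{hD}^{-2}v_x-\iint u_xw_xv\,(\alpha_1-2+q(D))v_x\\
&-\tfrac12\iint\big(w_t+(uw_{xx})_x\big)v^2-\int\brk{F,wv}\,dt .
\end{align*}
The computation is justified by mollifying in $x$. By Friedrichs' lemma, the commutator of the mollifier with the Lipschitz function $u$, applied to $v_x\in L^2$, tends to $0$ in $L^2_tH^1$.

Put $\mathsf S=\nrm{\omega v_x}_{L^2}$. The left side is at least $\beta c_0\mathsf S^2$, by \eqref{om}. The operator $[\omega,\brk{hD}^{-2}]\rd_x$ is bounded on $L^2$ uniformly in $h$, so the right side is at most $\theta\nrm{u_x}_{L^\infty}\mathsf S^2+C(\mathsf S+1)$. Thus $\mathsf S\le C$. Letting $h\to0$ and commuting $\omega$ with the multiplier, we obtain $\omega u\in L^2_tH^{r+\theta}$.

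By iteration, $u\in L^2_tH^r$ locally in $\mathcal R$ for all $r$. The same holds for $u_t$, by \eqref{KdVw} and \eqref{moser}. Hence $u$ is smooth on $\mathcal R$, up to $t=0$.

\step{Analyticity}
Let $\omega$ satisfy \eqref{om} with $\beta=1$, and put $w_k=\omega^{2(k-4)_+}$. Taking norms over a compact rectangle in $\mathcal R$ that contains the support of $\omega$, define
\[
A_k=\frac{\nrm{w_k\rd_x^ku}_{L^2_{t,x}}}{k!},\qquad E_k=\frac{\nrm{w_{k+1}\rd_x^ku}_{L^\infty_tL^2_x}}{k!},\qquad B_k=\frac{\nrm{w_{k+2}\rd_x^ku}_{L^\infty_{t,x}}}{k!}.
\]
Constants below are independent of the indices. Sobolev's inequality gives
\begin{equation}\label{BE}
B_j\le Cj(E_j+E_{j+1}),\qquad j\ge1.
\end{equation}
The function $v=\rd_x^ku$ solves $v_t+uv_{xxx}+(k+\alpha_1)u_xv_{xx}+F_k=0$, where by \eqref{KdVw}
\[
|F_k|\le C\sum_{2\le j\le(k+3)/2}\binom{k+3}j|\rd_x^ju||\rd_x^{k+3-j}u|+C|\rd_x^{k+1}(u^m)| .
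\]
Multiply by $wv$, where now $w=w_{k+1}^2$, and integrate over times larger than $t$:
\begin{align*}
&\tfrac12\int wv^2(t)+\iint\big((k-\sigma_c)u_xw-\tfrac32uw_x\big)v_x^2\\
&\qquad=\tfrac12\iint\big((k+\alpha_1)(u_xw)_{xx}-(uw)_{xxx}-w_t\big)v^2+\iint wvF_k .
\end{align*}
Let $k>k_1$, where $k_1\geq 7$ is a large fixed integer. By \eqref{om}, the coefficient of $v_x^2$ is at least $\frac12c_0kw$. The coefficient of $v^2$ on the right is at most $Ck^3w_k^2$. Also $w=w_kw_{k+2}$. Dividing by $k^3(k!)^2$, we obtain
\begin{equation}\label{rec}
k^{-3}E_k^2+A_{k+1}^2\le CA_k\Big(A_k+\sum_{2\le j\le(k+3)/2}B_jA_{k+3-j}+\sum_{\substack{j_1+\dots+j_m=k+1\\ j_1=\max_i j_i}}A_{j_1}B_{j_2}\cdots B_{j_m}\Big).
\end{equation}
Here we used $w_{k+2}\le w_{j+2}w_{k+3-j}$ and $w_{k+2}\le w_{j_1}w_{j_2+2}\cdots w_{j_m+2}$. The terms with $j=2$ or $j_1=k+1$ contribute at most $CA_kA_{k+1}$, which is absorbed by Young's inequality. So $G_k:=A_{k+1}+k^{-3/2}E_k$ is at most $C$ times the bracket in \eqref{rec} with these terms omitted.

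We claim that, for some $C_0,L\ge1$,
\begin{equation}\label{ind}
G_k\le C_0k^{-4}L^{(k-k_1)_+},\qquad k\ge1.
\end{equation}
Choose $C_0$ so that this holds for $k\le k_1$. Suppose that it holds for all indices below some $k>k_1$. By \eqref{BE}, with $C$ independent of $L$,
\[
A_i\le Ci^{-4}L^{(i-1-k_1)_+}\quad(2\le i\le k),\qquad B_j\le C(1+j)^{-3/2}L^{(j+1-k_1)_+}\quad(0\le j\le k-2).
\]
In each remaining product the total exponent of $L$ is at most $k-1-k_1$. This is clear if at most one factor has a positive exponent. If two or more do, the total is at most $k+3-2k_1$. Moreover, the index of the $A$-factor is at least $k/m$, and $\sum_j(1+j)^{-3/2}<\infty$. Thus $G_k\le Ck^{-4}L^{k-1-k_1}$, which gives \eqref{ind} when $L$ is large.

By \eqref{BE} and \eqref{ind}, $B_j\le CL^j$ for all $j$. So $u_0$ is analytic wherever $\omega(0,\cdot)>0$. This set can contain any given compact subset of $(a,b)$. \qed

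\subsection{Proof of Theorem~\ref{thm:D}}
Let $\mathcal O\subset\mathcal Z$ consist of the functions having a zero with positive slope. It is open in $C^\infty(\bbT;\bbR)$. By periodicity, each $u_0\in\mathcal Z$ has a zero $x_0$ with $u_0'(x_0)\ge0$. Adding a small positive multiple of $(x-x_0)\chi_0(x-x_0)$ shows that $\mathcal O$ is dense in $\mathcal Z$. So $\mathcal Z\setminus\mathcal O$ is nowhere dense in $\mathcal Z$.

Suppose that $u_0\in\mathcal O$ has a solution in the stated class. By Theorem~\ref{thm:C}(2) it is analytic on some interval. It therefore lies in one of the countably many sets
\[
\{f:\ \textstyle\sup_J|f^{(k)}|\le l^{k+1}k!\ \text{ for all }k\},
\]
where $l\in\mathbb N$ and $J$ is a nondegenerate interval with rational endpoints. Each of these sets is closed. It has empty interior, because adding a small bump supported inside $J$ destroys analyticity. Their union thus meets the open set $\mathcal O$ in a meagre set, and the theorem follows. \qed

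\end{document}
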